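\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\coeff}{Coeff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\newcommand{\QH}{QH^*}
\newcommand{\vTev}{\mathrm{vTev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathsf m}
\newcommand{\mE}{\mathsf E}
\newcommand{\mH}{\mathsf H}
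\newcommand{\mP}{\mathsf P}
\newcommand{\mR}{\mathsf R}
\newcommand{\mS}{\mathsf S}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title{Tevelev degrees of complete intersections in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for the virtual Tevelev degrees of every Fano complete intersection of dimension at least 3 in a flag variety $Y$ of Picard rank one. The formulas are evaluated in the small quantum cohomology of $Y$, after the point class is modified by explicit universal weights. When $Y$ is a projective space, we deduce that the range of the product formula of Buch and Pandharipande is sharp, and we prove their predicted criterion for the vanishing of the discrepancy. For each such complete intersection other than a quadric, the stable virtual Tevelev degrees are positive, with finitely many exceptions in genus 1. We also answer their question about integrality: a projective bundle over $\bP^1$ has a virtual Tevelev degree equal to $39/4$.
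\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Virtual Tevelev degrees}

Let $X$ be a nonsingular complex projective variety of dimension $r$. Suppose that $g,n\geq 0$ and $d\in H_2(X,\Z)$ satisfy
\begin{equation}\label{dim}
 \int_d c_1(T_X)=r(n+g-1)\,.
\end{equation}
The virtual Tevelev degree $\vTev^X_{g,d,n}\in\Q$ is the degree of the virtual class of $\Mb_{g,n}(X,d)$ over $\Mb_{g,n}\times X^n$. Buch and Pandharipande \cite[Thm.~1.3]{BP} proved that
\begin{equation}\label{BP}
 \vTev^X_{g,d,n}=\coeff(\mP_X^{\star n}\star\mE_X^{\star g},\,q^d\mP_X)\,.
\end{equation}
Here $\mP_X$ is the point class, and the quantum Euler class $\mE_X\in\QH(X)$ is the image of the diagonal class under quantum multiplication. We use \eqref{BP} as the definition when $2g-2+n\leq0$.

The right side of \eqref{BP} is calculated in \cite{BP} for cominuscule flag varieties and for complete intersections of low degree in projective space. We treat complete intersections of arbitrary degrees, and we allow the ambient space to be any flag variety of Picard rank one.

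Let $Y$ be such a flag variety. Let $\mH$ be the ample generator of its Picard group, write $c_1(T_Y)=\rho_Y\mH$, and set $\mP=\mP_Y$ and $\mE=\mE_Y$. Let
\[
 \iota:X\hookrightarrow Y
\]
be a nonsingular complete intersection of dimension $r\geq3$ and degrees $\mm=(m_1,\dots,m_L)$, where $L\geq 1$. As in \cite{BP}, we write
\[
 |\mm|=\sum m_i\,,\qquad \mm^{a\mm+b}=\prod m_i^{am_i+b}\,,\qquad \mm!=\prod m_i!\,.
\]
Set $s=|\mm|-L$ and $\rho=\rho_Y-|\mm|$. Curve classes of $X$ are indexed by their degrees, and \eqref{dim} reads $\rho d=r(n+g-1)$. If $\rho\leq 0$, there is no solution with $d\geq0$ and $2g-2+n>0$. We therefore assume $\rho\geq1$, so $X$ is Fano of index $\rho$.

\subsection{The modified point class}

Consider the polynomial of degree $s$,
\[
 G(v)=\prod_{i=1}^L\prod_{l=1}^{m_i}\frac{l+(m_i-l)v}{m_i}\,.
\]
For integers $e_1,\dots,e_K$, define
\begin{equation}\label{weight}
 w(e_1,\dots,e_K)=\frac1{(2\pi i)^K}\oint\ \prod_{j=1}^K
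 \frac{G(v_j)\,dv_j}{v_j^{e_j+1}\big(v_j(2-v_{j+1})-1\big)}\,,
\end{equation}
where $v_{K+1}=1$ and the contours are $|v_j|=1+\frac1{2j}$. For $K=0$ the value is 1. We will see in Section~\ref{sec:weights} that \eqref{weight} is a rational number in $[0,1]$. It is the survival probability of a branching process.

Define operators $A_k$ on $H^*(Y)$ by the quantum Chevalley formula
\[
 \mH\star\gamma=\sum_{k\geq0}q^kA_k(\gamma)\,,
\]
which is known explicitly \cite{FW}. A \emph{word} of length $N$ is a sequence $\bk=(k_1,\dots,k_N)$ of non-negative integers. Set $|\bk|=\sum k_t$ and $A_\bk=A_{k_N}\circ\dots\circ A_{k_1}$. For $1\leq j\leq|\bk|$, let $t_j$ be the least $t$ with $k_1+\dots+k_t\geq j$. The \emph{weight} of $\bk$ is
\begin{equation}\label{ej}
 w_\bk=w(e_1,\dots,e_{|\bk|})\,,\qquad\text{where}\quad e_j=j|\mm|-t_j\,.
\end{equation}

The ring $\QH(Y)[q^{-1}]$ is the product of a factor in which $\mH$ is nilpotent and a factor in which $\mH$ is invertible. The second factor is
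\[
 \cA=\QH(Y)[\mH^{-1}]\,.
\]
Coefficients of elements of $\cA$ are taken using the inclusion $\cA\subset\QH(Y)[q^{-1}]$.

\begin{defn}
The \textbf{modified point class} is
\[
 \widetilde\mP=\mH^{\star(-N)}\star\sum_{\bk}w_{(0^L,\bk)}\,q^{|\bk|}A_\bk(\mP)\ \in\cA\,.
\]
The sum is over all words of a fixed length $N\geq r|\mm|/\rho$, and $(0^L,\bk)$ denotes $\bk$ preceded by $L$ zeros.
\end{defn}

The sum is finite, and $\widetilde\mP$ is independent of $N$ by Proposition~\ref{PE}. If all weights were equal to 1, we would obtain the image of $\mP$ in $\cA$.

\subsection{Virtual Tevelev degrees: complete intersections in flag varieties}

Our main result is a Lefschetz formula for virtual Tevelev degrees.

\begin{thm}\label{main}
Let $\rho d=r(n+g-1)$. Assume either that $g\geq2$ and $|\mm|\geq L+2$, or that $g,n\geq1$ and $\rho$ does not divide $r$. Then
\[
 \vTev^X_{g,d,n}=\Big(\frac{\rho}{\rho_Y}\Big)^g
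 \coeff\Big(\widetilde\mP^{\star n}\star\mE^{\star g}\star
 \prod_{i=1}^L(m_i\mH)^{\star(dm_i-n-g+1)},\ q^d\mP\Big)\,,
\]
where the product is calculated in $\cA$.
\end{thm}

All remaining cases are settled in Theorem~\ref{full}, which has no hypotheses beyond the dimension constraint. As an example, let $X$ be a quadric section of $\Gr(2,5)$, and let $\varphi_\pm=\frac{1\pm\sqrt5}2$. For $g,n\geq1$ and $3d=5(n+g-1)$, we find
\begin{equation}\label{GM}
 \vTev^X_{g,d,n}=2^{2d-2n-g+1}\cdot3^g\cdot5^{(g-1)/2}\,
 \big(\varphi_+^{2d-n}-(-1)^g\varphi_-^{2d-n}\big)\,.
\end{equation}

The proof starts from the quantum Lefschetz theorem \cite{Kim,CG}. Applying this theorem to a point class requires a Birkhoff factorization, which is usually performed recursively, as in \cite{PZ} for projective space. We perform it in closed form. After the substitution $v_j=z_j/z_{j-1}$, the denominators in \eqref{weight} involve the forms $2z_j-z_{j-1}-z_{j+1}$, which occur in Jinzenji's formula for two-point invariants of projective hypersurfaces \cite{Jin}. The factors in Theorem~\ref{main} other than $\widetilde\mP$ have counterparts in the work of Marian and Sinha \cite{MS}. They count maps to hypersurfaces in Grassmannians with special Schubert conditions by means of Quot schemes.

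\subsection{Virtual Tevelev degrees: complete intersections in projective space}

Let $Y=\bP^{r+L}$ and $m_i\geq2$. Quadrics are treated in \cite{BP}, so we assume $s\geq2$. For $r<2\rho$ and $g+n\geq2$, the product formula \cite[Thm.~5.19]{BP} states that
\begin{equation}\label{product}
 \vTev^X_{g,d,n}=\mm^{d\mm-n-g+1}\,\rho^g\,\big(\mm!/\mm^\mm\big)^n\,.
\end{equation}
The case $r=2\rho$ is also solved in \cite{BP}. Beyond this range, Cela \cite{Cela} expressed the virtual Tevelev degrees in terms of the coefficients of $\mP_X$ in the quantum powers of the hyperplane class. He gave an algorithm for these coefficients and asked for a closed formula. Equation \eqref{point} below answers this question.

Let $\ell=\lfloor r/\rho\rfloor$, and define
\[
 \lambda_j=w(r-\rho,\,r-2\rho,\,\dots,\,r-j\rho)\,,\qquad
 \delta_j=\lambda_{j-1}-\lambda_j\,,\qquad \Lambda=\lambda_\ell\,.
\]
We set $\delta_j=0$ for $j\notin\{1,\dots,\ell\}$, and $0^0=1$.

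\begin{thm}\label{proj}
For all $g,d,n\geq0$ with $\rho d=r(n+g-1)$, we have
\[
 \vTev^X_{g,d,n}=\mm^{d\mm-n-g+1}\big(\rho^g\Lambda^n-D_{g,n}\big)\,,
\]
where $D_{g,n}=0$ for $g\geq2$, and
\[
 D_{1,n}=(\rho-\chi(X))\,(-\delta_{r/\rho})^n\,,\qquad
 D_{0,n}=(-1)^n\sum_{j_1+\dots+j_n>d}\delta_{j_1}\cdots\delta_{j_n}\,.
\]
Moreover $0<\Lambda\leq\mm!/\mm^\mm$, with equality on the right if and only if $r<2\rho$.
\end{thm}

The range of \eqref{product} is therefore sharp. By \cite{BLLRST}, Theorem~\ref{proj} gives actual curve counts on general hypersurfaces of index at least 3, for fixed $g$ and large $d$. The formula also determines signs.

\begin{thm}\label{signs}
Let $X,g,d,n$ be as in Theorem~\ref{proj}.\smallskip

\noindent{\rm(a)} We have $D_{g,n}=0$ if and only if $n(r-\ell\rho)+g(s-1)\geq s$.\smallskip

\noindent{\rm(b)} Let $2g-2+n>0$. Then $\vTev^X_{g,d,n}>0$, unless $g=1$, $\rho$ divides $r$, $n+r$ is odd, and
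\[
 \rho\,\big(2\mm^\mm/\mm!-1\big)^n\leq|\chi(X)-\rho|\,.
\]
If $r=2\rho$, these four conditions imply $\vTev^X_{g,d,n}\leq0$.
\end{thm}

Up to a positive factor, $D_{g,n}$ is the discrepancy of \cite{BP}, and part (a) was predicted in \cite[Rem.~5.18]{BP}. Cela and Doan \cite{CD} conjectured that fixed-domain invariants of Fano varieties are positive in large degree. Part (b) proves this for the virtual Tevelev degrees of $X$.

\subsection{Integrality}

Buch and Pandharipande asked whether a virtual Tevelev degree can fail to be an integer. For Fano varieties, integrality follows from the symplectic construction of Ruan and Tian, see the discussion in \cite{CD}. In general it fails, already for toric varieties of Picard rank two.

\begin{thm}\label{nonint}
For $b\geq4$, let $X_b\to\bP^1$ be the bundle of lines in $\cO^{3b-7}\oplus\cO(-b)$. Let $\beta$ be the curve class of degree $3$ over $\bP^1$ and degree $3$ with respect to $\cO_{X_b}(1)$. Then
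\[
 \vTev^{X_b}_{0,\beta,3}=\frac{(b-2)(b-3)(9b^2-45b+52)}{32}\,.
\]
In particular, $\vTev^{X_5}_{0,\beta,3}=39/4$.
\end{thm}

\section{Reduction to the ambient space}

\subsection{Quantum Lefschetz}

Cohomology is taken with $\Q$-coefficients and is graded by half the real degree. We reserve $q$ for $Y$ and write the quantum parameter of $X$ as $\mm^{-\mm}Q$. Thus $\deg q=\rho_Y$ and $\deg Q=\rho$. Let $z$ be a variable of degree 1. For $\tau,\gamma\in H^*(Y)$, let
\[
 S^Y_\tau(\gamma)=\gamma+\sum_{(d,k)\neq(0,0)}\frac{q^d}{k!}\,
 \ev_{1*}\Big(\frac{\ev_2^*\gamma\cdot\prod_{j=3}^{k+2}\ev_j^*\tau}{z-\psi_1}
 \cap[\Mb_{0,k+2}(Y,d)]^\vir\Big)\,,
\]
and define $S^X_\tau$ in the same way. These operators satisfy the quantum differential equation $z\partial_\alpha S_\tau(\gamma)=S_\tau(\alpha\star_\tau\gamma)$. Write $S^Y_\tau(1)=\sum q^dJ_d(\tau)$, and set
\[
 f_d(h)=\prod_{i=1}^L\prod_{l=1}^{m_id}\Big(h+\frac{lz}{m_i}\Big)\,,\qquad
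 I(\tau)=\sum_{d\geq0}Q^df_d(\mH)\,\iota^*J_d(\tau)\,.
\]
The quantum Lefschetz theorem (\cite[Thm.~2]{CG}, restricted to $X$ as in \cite{Coa}) states that $I(\tau)$ defines a family on the Givental cone of $X$. That is,
\begin{equation}\label{QL}
 I(\tau)=S^X_{\sigma(\tau)}\big(y(\tau)\big)
\end{equation}
for unique $\sigma\in H^*(X)[[Q,\tau]]$ and $y\in H^*(X)[z][[Q,\tau]]$.

The coefficient of $Q^d$ in $I(0)$ is homogeneous of degree $-\rho d$. Hence
\[
 I(0)=1+\epsilon Q/z+O(z^{-2})\,,\qquad
 \epsilon=\begin{cases}\mm!\,\mm^{-\mm}\langle\psi^{|\mm|-1}\mP\rangle^Y_{0,1}&\text{if $\rho=1$,}\\ 0&\text{if $\rho\geq2$.}\end{cases}
\]
It follows that $\sigma(0)=\epsilon Q$ and $y(0)=1$. Set
\[
 \mS=S^X_{\epsilon Q}=e^{\epsilon Q/z}S^X_0\,,\qquad x=\iota^*\mH+\epsilon Q\,,\qquad D=\mH+zQ\partial_Q\,.
\]
The divisor equation gives
\begin{equation}\label{QDE}
 D\,\mS(\alpha)=\mS(x\star\alpha+zQ\partial_Q\alpha)\,.
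\end{equation}
Write $S^Y_0=\sum q^dT_d$. For $\gamma\in H^*(Y)$, let
\[
 I_\gamma=z\partial_\gamma I(0)=\sum_dQ^df_d(\mH)\,\iota^*T_d(\gamma)\,.
\]
The following consequence of \eqref{QL} is known, compare \cite{Kim,Iri}.

\begin{prop}\label{hom}
There is a graded ring homomorphism $\Phi:\QH(Y)\to\QH(X)$ with $\Phi(\mH)=x$ and $\Phi(q)=Q\,x^{\star|\mm|}$, such that $\mS^{-1}I_\gamma$ is a polynomial in $z$ with constant term $\Phi(\gamma)$ for every $\gamma\in H^*(Y)$.
\end{prop}
\begin{proof}
Set $\Phi(\gamma)=\partial_\gamma\sigma(0)$. Differentiating \eqref{QL} gives $\mS^{-1}I_\gamma=\Phi(\gamma)+z\partial_\gamma y(0)$. This is homogeneous of the same degree as $\gamma$, so it is a polynomial in $z$ and $Q$. We have $I_1=\mS(1)$ and $I_\mH=DI_1$, so $\Phi(1)=1$ and $\Phi(\mH)=x$.

Differentiating twice gives
\[
 \mS^{-1}\big(z^2\partial_\alpha\partial_\gamma I(0)\big)\equiv\Phi(\alpha)\star\Phi(\gamma)\mod z\,.
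\]
Write $\alpha\star\gamma=\sum q^k\eta_k$. Since $f_{d+k}(h)=f_d(h)f_k(h+dz)$, the quantum differential equation of $Y$ gives
\[
 z^2\partial_\alpha\partial_\gamma I(0)=\sum_kQ^kf_k(D)I_{\eta_k}\,.
\]
By \eqref{QDE}, we obtain $\Phi(\alpha)\star\Phi(\gamma)=\sum_kQ^kx^{\star k|\mm|}\star\Phi(\eta_k)$, as required.
\end{proof}

From now on we set $z=1$. Then $\mS$ is the identity plus an operator that strictly raises degrees.

\subsection{Weights}\label{sec:weights}

Let $e_1,e_2,\dots$ be integers, and set $e_0=0$. Define
\begin{equation}\label{F}
 F_0=1\,,\qquad F_j(v)=\Big[v^{-e_j}\,G(v)\,F_{j-1}\Big(\frac1{2-v}\Big)\Big]_{>0}\,,
\end{equation}
where the bracket keeps the positive powers of $v$ in the Laurent expansion at 0. Both $G(v)$ and $1/(2-v)$ have non-negative Taylor coefficients with sum 1. By induction, $F_j$ is a rational function over $\Q$ with non-negative Taylor coefficients, and $F_j(1)\leq F_{j-1}(1)$. Equality holds if $e_j<0$.

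The recursion describes a population which is initially empty. In step $j$, each individual is replaced by $i\geq 0$ offspring with probability $2^{-i-1}$, a random number of immigrants with generating function $G$ arrives, and the size is then decreased by $e_j$. The probability that the size is positive after each of the first $K$ steps is $F_K(1)$.

\begin{lemma}\label{weights}
{\rm(a)} We have $w(e_1,\dots,e_K)=F_K(1)$.\smallskip

\noindent{\rm(b)} Let $\phi_j(h)=h^{e_j}F_j\big(\frac h{h+1}\big)$. For $j\geq1$, the function $\phi_j$ is regular for $h\geq0$, has order greater than $e_j$ at $h=0$, and satisfies
\[
 \phi_j(h)=f_1(h)\,(h+1)^{e_j-e_{j-1}-|\mm|}\,\phi_{j-1}(h+1)+c_j(h)\,.
\]
Here $c_j$ is a polynomial of degree at most $e_j$, and its coefficient of $h^{e_j}$ is $F_j(1)-F_{j-1}(1)$.
\end{lemma}
\begin{proof}
On the contour of \eqref{weight}, we have $|v_j(2-v_{j+1})|>1$. We may therefore expand $(v_j(2-v_{j+1})-1)^{-1}$ as $\sum_{y_j\geq1}v_j^{-y_j}(2-v_{j+1})^{-y_j}$ and integrate term by term. With $y_0=0$, the result is
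\begin{equation}\label{paths}
 \sum_{y_1,\dots,y_K\geq1}\ \prod_{j=1}^K\coeff\big(G(v)(2-v)^{-y_{j-1}},\,v^{y_j+e_j}\big)\,.
\end{equation}
By \eqref{F}, the terms with a given $y_K$ add up to the coefficient of $v^{y_K}$ in $F_K$. This proves (a).

For (b), put $v=\frac h{h+1}$. Then $\frac{h+1}{h+2}=\frac1{2-v}$ and $f_1(h)=(h+1)^{|\mm|}G(v)$. The first term on the right side of the identity is therefore
\[
 h^{e_j}\,v^{-e_j}\,G(v)\,F_{j-1}\Big(\frac1{2-v}\Big)\,.
\]
The powers discarded in \eqref{F} are $v^{-i}$ for $0\leq i\leq e_j$, and their coefficients add up to $F_{j-1}(1)-F_j(1)$. Each $h^{e_j}v^{-i}=h^{e_j-i}(h+1)^i$ is a monic polynomial of degree $e_j$. This proves the identity. The other claims hold because $F_j$ converges on the unit disc and has order at least $\max(1,-e_j)$ at 0.
\end{proof}

Since $\deg G=s$, we have $F_1=0$ when $e_1\geq s$. By \eqref{ej}, this means that
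\begin{equation}\label{early}
 w_\bk=0\ \text{ if one of the first $L$ entries of $\bk$ is non-zero.}
\end{equation}

\subsection{A Giambelli formula}

For a word $\bk$ of length $N$, set $e(\bk)=|\bk||\mm|-N$. If $N\geq 1$, let $\bk^-$ be obtained by deleting the last entry. If $w_\bk\neq w_{\bk^-}$, then $e_j\geq0$ for some $j$ with $t_j=N$, so $e(\bk)\geq0$. For a homogeneous class $\gamma\in H^*(Y)$, we can therefore define $\gamma_0=\gamma$ and
\[
 \gamma_K=\sum_{|\bk|=K}(w_\bk-w_{\bk^-})\ \mH^{\star e(\bk)}\star A_\bk(\gamma)\ \in\QH(Y)
\]
for $K\geq1$. This class has degree $\deg\gamma-\rho K$, so it vanishes for $\rho K>\deg\gamma$.

\begin{thm}\label{giambelli}
We have $\iota^*\gamma=\sum_{K\geq0}Q^K\,\Phi(\gamma_K)$ in $\QH(X)$.
\end{thm}
\begin{proof}
Call a word \emph{reduced} if it is empty or its last entry is non-zero. Only reduced words contribute to $\gamma_K$, and all sums in this proof are over reduced words.

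The quantum differential equation and the divisor equation of $Y$ give
\[
 (\mH+d)\,T_d=\sum_{k=0}^dT_{d-k}A_k\,,\qquad T_0=\mathrm{id}\,.
\]
Since $A_0$ is nilpotent, iterating this identity yields
\[
 I_\gamma=\sum_\bk Q^{|\bk|}u_\bk(\mH)\,\iota^*A_\bk(\gamma)\,,\qquad
 u_\bk(h)=\frac{f_{|\bk|}(h)}{\prod_{t=1}^N(h+k_t+\dots+k_N)}\,.
\]
For a concatenation of reduced words, we have $u_{\bk'\bk''}(h)=u_{\bk'}(h+|\bk''|)\,u_{\bk''}(h)$.

Let $\bk$ be reduced with $|\bk|=K$. Let $\phi_\bk$ be the function $\phi_K$ of Lemma~\ref{weights} for the sequence \eqref{ej}, and note that $e_K=e(\bk)$. If $\bk$ is non-empty, write $\bk=\bk'\mathbf b$, where $\bk'$ is reduced and $\mathbf b=(0,\dots,0,k)$ has length $a$. The exponent $e_j-e_{j-1}-|\mm|$ equals $-a$ for $j=K-k+1$ and equals 0 for larger $j\leq K$. Applying Lemma~\ref{weights}(b) $k$ times gives
\[
 \phi_\bk(h)=u_{\mathbf b}(h)\,\phi_{\bk'}(h+k)+C_\bk(h)\,,\qquad
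 C_\bk(h)=\sum_{j=K-k+1}^Kf_{K-j}(h)\,c_j(h+K-j)\,.
\]
The polynomial $C_\bk$ has degree at most $e(\bk)$, and its coefficient of $h^{e(\bk)}$ is $w_\bk-w_{\bk^-}$. With $C_\emptyset=1$, induction gives
\[
 \phi_\bk(h)=\sum_{\bk=\bk'\bk''}C_{\bk'}(h+|\bk''|)\,u_{\bk''}(h)\,.
\]
Since $D$ acts on the coefficient of $Q^d$ as multiplication by $\mH+d$, we deduce that
\begin{equation}\label{birkhoff}
 \sum_\bk Q^{|\bk|}\,C_\bk(D)\,I_{A_\bk(\gamma)}=\sum_\bk Q^{|\bk|}\,\phi_\bk(\mH)\,\iota^*A_\bk(\gamma)\,.
\end{equation}

Observe that $\rho|\bk|+e(\bk)+\deg A_\bk(\gamma)=\deg\gamma$. By Proposition~\ref{hom} and \eqref{QDE}, the left side of \eqref{birkhoff} is $\mS(\alpha)$, where all components of $\alpha$ have degree at most $\deg\gamma$, and the component of degree $\deg\gamma$ is $\sum Q^K\Phi(\gamma_K)$. By Lemma~\ref{weights}(b), the right side is $\iota^*\gamma$ plus terms of higher degree. The same is then true of $\alpha$, because $\mS^{-1}-\mathrm{id}$ raises degrees. Hence $\alpha=\iota^*\gamma$.
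\end{proof}

The proof also shows that the right side of \eqref{birkhoff} is equal to $\mS(\iota^*\gamma)$.

\subsection{Restricted classes}

Let $\mR=\iota^*H^*(Y)$, and let $V$ be its orthogonal complement. By the Lefschetz theorems, $H^*(X)=\mR\oplus V$ and $V\subset H^r(X)$. Extend $\Phi$ to a homomorphism of $\Q[Q]$-algebras defined on
\[
 \cB=\QH(Y)[Q]\big/\big\langle q-Q\,\mH^{\star|\mm|}\big\rangle\,.
\]

\begin{prop}\label{restricted}
{\rm(a)} The image of $\Phi:\cB\to\QH(X)$ is $\mR[Q]$, and its kernel is annihilated by $\mH^{\star L}$.\smallskip

\noindent{\rm(b)} If $\alpha\in\QH(Y)$ has degree $r+\rho d$ with $d\geq0$, then
\[
 \int_X\Phi(\alpha)=\mm^1\,Q^d\coeff\big(\alpha\star\mH^{\star(d|\mm|+L)},\,q^d\mP\big)\,.
\]
\end{prop}
\begin{proof}
Set $\widehat\gamma=\sum Q^K\gamma_K\in\cB$. These elements lift the classes $\gamma\in H^*(Y)=\cB/Q\cB$, so they generate the graded $\Q[Q]$-module $\cB$. By Theorem~\ref{giambelli}, the image of $\Phi$ is $\mR[Q]$, and the kernel is generated by the elements $\widehat\gamma$ with $\iota^*\gamma=0$.

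Such a class $\gamma$ satisfies $A_0^L\gamma=0$. By \eqref{early}, the only non-empty words that contribute to $\widehat\gamma$ are $(0^{t-1},k)$ with $t\leq L$ and $k\geq1$, each with coefficient $-1$. Hence, in $\cB$,
\[
 \mH^{\star L}\star\widehat\gamma=\mH^{\star L}\star\gamma-\sum_{t=1}^L\mH^{\star(L-t)}\star\big(\mH\star A_0^{t-1}\gamma-A_0^t\gamma\big)=A_0^L\gamma=0\,.
\]
This proves (a).

For (b), set $\theta(\alpha)=\sum_{d\geq0}Q^d\coeff(\alpha\star\mH^{\star d|\mm|},q^d\mP)$ for $\alpha\in\QH(Y)$, and extend $\Q[Q]$-linearly. Shifting $d$ shows that $\theta$ vanishes on multiples of $q-Q\mH^{\star|\mm|}$, so $\theta$ is defined on $\cB$. By (a), the functional $\alpha\mapsto\mm^1\theta(\mH^{\star L}\star\alpha)$ descends to $\mR[Q]$. It lowers degrees by $r$ and agrees with $\int_X$ modulo $Q$. Since $\mR$ lies in degrees at most $r$, it is equal to $\int_X$.
\end{proof}

\subsection{Vanishing cohomology}

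\begin{lemma}\label{vanishing}
We have $x\star V=0$.
\end{lemma}
\begin{proof}
Since $\mR[Q]$ is a subring containing $x$, we have $x\star V\subset V[Q]$. If $\rho\geq2$, the Lemma follows by comparing degrees. If $\rho=1$, only curves of degree 1 contribute. We must then show that the correspondence $\ev_*[\Mb_{0,2}(X,1)]^\vir$, of dimension $r$, acts on $V$ as the scalar $-\mm!\,\langle\psi^{|\mm|-1}\mP\rangle^Y_{0,1}$.

Let $M=\ev_1^{-1}(X)\subset\Mb_{0,2}(Y,1)$. This nonsingular variety parametrizes lines in $Y$ with two points $p_1,p_2$, where $p_1\in X$. Let $\Delta\subset M$ be the divisor $p_1=p_2$, and let $H_j=\ev_j^*\mH$. The cotangent space of the line at $p_1$ has class $\psi=H_2-H_1-\Delta$.

Set $\cN=\bigoplus\cO(m_i)$. Let $\cE$ and $\cE'$ be the bundles on $M$ whose fibers are the sections of $\cN(-p_1)$ and $\cN(-p_1-p_2)$ over the line. There is an exact sequence
\[
 0\to\cE'\to\cE\to\ev_2^*\cN(-\Delta)\to0\,.
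\]
Filtering by the order of vanishing at $p_1$ gives
\[
 c_s(\cE')=\prod_{i=1}^L\prod_{l=1}^{m_i-1}(m_iH_1+l\psi-\Delta)\,.
\]
The equations of $X$ define a section of $\cE$ whose localized top Chern class is $[\Mb_{0,2}(X,1)]^\vir$. Let $\zeta$ be the refined pullback of $[\Mb_{0,2}(Y,1)]$ along $X\times X\subset Y\times Y$. By the residual formula for top Chern classes \cite[Ex.~14.1.4]{Ful}, the image of the virtual class in the Chow group of $\ev^{-1}(X\times X)$ is
\[
 c_s(\cE')\cap\Big(\zeta+\frac{\prod_i(m_iH_2-\Delta)-\prod_im_iH_2}{\Delta}\cap[\Delta]\Big)\,.
\]

Expand this expression in $H_1,H_2,\Delta$. The terms $H_1^aH_2^b\cap\zeta$ push forward to classes restricted from $Y\times Y$, which act as zero on $V$. The other terms are supported on $\Delta$, so they push forward to multiples of the diagonal of $X\times X$. Those divisible by $H_1$ or $H_2$ push forward to zero for dimension reasons. This includes all multiples of $\Delta\cdot\zeta=\mm^1H_2^L\cap[\Delta]$. What remains is $-\mm!\,\psi^{|\mm|-1}\cap[\Delta]$, which gives the required multiple of the diagonal.
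\end{proof}

\begin{remark}
For $Y=\bP^{r+L}$ and $\rho=1$, the Lemma says that the hyperplane class acts on $V$ as $-\mm!$ times the quantum parameter. For even $r$ this was proved by Ke \cite{Ke}. The arXiv version of \cite{Cela} takes this action to be zero, which is why its formula in index 1 differs from Theorem~\ref{proj}.
\end{remark}

\section{Complete intersections in flag varieties}

\subsection{The point class and the quantum Euler class}

By Proposition~\ref{restricted}(a) and Lemma~\ref{vanishing}, the map $\Phi$ identifies $\QH(X)[x^{-1}]$ with $\cA$. Under this identification, $x=\mH$ and $Q=q\,\mH^{\star(-|\mm|)}$. We have $\cA=\cA_0[\mH^{\pm1}]$, where $\cA_0$ is the finite-dimensional subalgebra of degree 0.

Now set $Q=1$. The ring $\mR$ splits as $\mR_0\times\mR_1$, where $x$ is nilpotent in $\mR_0$ and invertible in $\mR_1$. We have
\begin{equation}\label{split}
 \QH(X)/\langle Q-1\rangle=(\mR_0\oplus V)\times\mR_1\,,\qquad
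 \mR_1=\cA/\langle Q-1\rangle\cong\bigoplus_{i=0}^{\rho-1}\cA_0\star\mH^{\star i}\,.
\end{equation}
Let $\bar\alpha\in\mR_1$ denote the image of $\alpha\in\cA$. If $\alpha$ has degree $r+\rho d$ with $d\in\Z$, then
\begin{equation}\label{int}
 \int_X\bar\alpha=\mm^1\coeff\big(\alpha\star\mH^{\star(d|\mm|+L)},\,q^d\mP\big)\,.
\end{equation}
Indeed, neither side changes when $\alpha$ is multiplied by $Q$, so we may assume that $d$ is large. Then $\alpha$ is an element of $\QH(Y)$ divisible by a high power of $\mH$. Thus $\Phi(\alpha)$ has no component in $\mR_0$, and Proposition~\ref{restricted}(b) applies. The same argument gives $\int_X\bar\alpha=0$ when $\deg\alpha\not\equiv r$ modulo $\rho$.

Fix a class $\gamma\in H^{2r}(Y)$ with $\iota^*\gamma=\mP_X$, for example a multiple of $\mH^r$.

\begin{prop}\label{PE}
In $\cA$, we have
\[
 \mm^1\,\mH^{\star L}\star\mP_X=\widetilde\mP\qquad\text{and}\qquad
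 \mm^1\,\mH^{\star L}\star\mE_X=\frac\rho{\rho_Y}\,\mE\,.
\]
\end{prop}
\begin{proof}
Let $\Sigma_N=\mH^{\star(-N)}\star\sum w_\bk\,q^{|\bk|}A_\bk(\gamma)$, summed over words of length $N$. By the definition of the operators $A_k$, the difference $\Sigma_N-\Sigma_{N-1}$ is the same expression with $w_\bk$ replaced by $w_\bk-w_{\bk^-}$. This is the contribution of the words of length $N$ to Theorem~\ref{giambelli}. A contributing word satisfies $N\leq|\bk||\mm|$ and $\rho|\bk|\leq r$. Hence $\mP_X=\Sigma_{N+L}$ for $N\geq r|\mm|/\rho$. The first identity now follows from \eqref{early} and $\mm^1A_0^L\gamma=\mP$.

The integral of $\mE_X\star\alpha$ is the supertrace of quantum multiplication by $\alpha$, and likewise for $Y$. For $\alpha\in\cA_0$, we obtain from \eqref{split} and its analogue for $Y$ that
\[
 \int_X\mE_X\star\bar\alpha=\rho\,\tr_{\cA_0}(\alpha)\,,\qquad
 \coeff(\mE\star\alpha,\mP)=\rho_Y\tr_{\cA_0}(\alpha)\,.
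\]
The second identity follows from \eqref{int} and Poincar\'e duality on $Y$.
\end{proof}

\subsection{Tevelev degrees}

Let $\mathsf T_{g,d,n}$ denote the right side of the formula in Theorem~\ref{main}. If $\rho$ divides $r$, then $\gamma_{r/\rho}$ has degree 0, and we set $p=\gamma_{r/\rho}\in\Q$. Otherwise we set $p=0$. Let
\[
 \chi_0=\chi(X)-\rho\dim\cA_0\,,\qquad n_0=\dim\mR-\rho\dim\cA_0\,.
\]

\begin{thm}\label{full}
Let $g,d,n\geq0$ satisfy $\rho d=r(n+g-1)$.\smallskip

\noindent{\rm(a)} In genus $0$,
\[
 \vTev^X_{0,d,n}=\mm^{d\mm+1}\sum_{\substack{e+j_1+\dots+j_n=d\\ e,j_1,\dots,j_n\geq0}}
 \coeff\big(\gamma_{j_1}\star\dots\star\gamma_{j_n}\star\mH^{\star(e|\mm|+L)},\,q^e\mP\big)\,.
\]

\noindent{\rm(b)} In genus $1$, $\vTev^X_{1,d,n}=\mathsf T_{1,d,n}+\mm^{d\mm}\chi_0\,p^n$.\smallskip

\noindent{\rm(c)} If $g\geq2$ and $n_0\neq1$, then $\vTev^X_{g,d,n}=\mathsf T_{g,d,n}$.\smallskip

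\noindent{\rm(d)} If $n_0=1$, then $s\leq1$, $\rho$ divides $r$, and for $g\geq2$ we have
\[
 \vTev^X_{g,d,n}=\mathsf T_{g,d,n}+\mm^{d\mm}\,\chi_0^g\,\nu^{1-g}\,p^n\,,
\]
where $\nu=-\mm^1\coeff\big(\mH^{\star(L-|\mm|r/\rho)},\,q^{-r/\rho}\mP\big)$ is calculated in $\cA$.
\end{thm}
\begin{proof}
By \eqref{BP}, the virtual Tevelev degree is $\mm^{d\mm}\int_X\mP_X^{\star n}\star\mE_X^{\star g}$, evaluated at $Q=1$. Part (a) follows from Theorem~\ref{giambelli} and Proposition~\ref{restricted}(b). The factor $\mR_1$ of \eqref{split} contributes $\mathsf T_{g,d,n}$ by Proposition~\ref{PE} and \eqref{int}. It remains to find the contribution of $\mR_0\oplus V$, which has superdimension $\chi_0$. Note that $\dim\mR_0=n_0$. If $n_0=0$, this factor is zero, so assume $n_0\geq1$.

The class $\mE_X$ is invariant under the monodromy of the family of all nonsingular complete intersections of degrees $\mm$ in $Y$. The total space of this family is open in a fiber product of projective bundles over $Y$. By the global invariant cycle theorem \cite[Thm.~4.1.1]{Del}, invariant classes are restricted from this fiber product, hence from $Y$. Therefore the component $\mE_0$ of $\mE_X$ in $\mR_0\oplus V$ lies in $\mR_0$.

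The ring $\mR_0$ is a quotient of $\QH(Y)$ in which $q=x^{\star|\mm|}$ is nilpotent. All elements of positive degree in $\QH(Y)$ therefore have nilpotent images. It follows that $\mR_0=\Q\oplus\mathfrak n$ for a nilpotent ideal $\mathfrak n$, and $\mP_X\equiv p$ modulo $\mathfrak n$ by Theorem~\ref{giambelli}. The supertrace formula gives
\[
 \int_X\mE_0\star\alpha=\chi_0\cdot(\alpha\bmod\mathfrak n)\qquad\text{for }\alpha\in\mR_0\,.
\]
This proves (b). Since the pairing on $\mR_0$ is non-degenerate, it also shows that $\mathfrak n\star\mE_0=0$. If $\mathfrak n\neq0$, then $\mE_0\in\mathfrak n$, so $\mE_0^{\star2}=0$. This proves (c).

If $n_0=1$, let $\nu\neq0$ be the integral of the unit of $\mR_0$, so that $\mE_0=\chi_0/\nu$. Since $\int_X1=0$, we have $\nu=-\int_X\bar1$. Hence $\rho$ divides $r$, and \eqref{int} gives the stated value of $\nu$.

Finally, we show that $n_0\geq s$. Quantum products of Schubert classes are non-zero with non-negative coefficients \cite{FW}, so $\mH$ is not nilpotent and $\cA_0\neq0$. A character of $\cA_0$ defines a graded homomorphism $\QH(Y)\to\C[t]$ with $\mH\mapsto t$. It induces a homomorphism $\cB/\langle Q-1\rangle\to\C[t]/\langle t^{|\mm|}\rangle$. By Proposition~\ref{restricted}(a), the kernel of $\Phi$ maps into $\langle t^s\rangle$. Thus $\mR_0\otimes\C$ surjects onto $\C[t]/\langle t^s\rangle$.
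\end{proof}

If $s\geq2$, then $n_0\neq1$. If $\rho$ does not divide $r$, then $p=0$ and $n_0\neq 1$. Theorem~\ref{main} follows.

\begin{example}
Let $X$ be a hyperplane section of a cominuscule flag variety $Y$. Then $A_k=0$ for $k\geq2$. For every word $(0,\bk)$ with entries at most 1, we have $t_j\geq j+1$, so all $e_j$ are negative and the weight is 1. Hence $\widetilde\mP=\mP$ in $\cA$.
\end{example}

\begin{example}
Let $X$ be a quadric section of $\Gr(k,N)$, where $2\leq k\leq N-2$. By the quantum Pieri rule, $A_1A_1=A_1A_0A_1=0$. If $A_\bk(\mP)\neq0$, the word $(0,\bk)$ therefore has $t_1=2$ and $t_{j+1}\geq t_j+3$. Its weight is $w(0)=1/2$, so $\widetilde\mP=\mP/2$ in $\cA$.

For $\Gr(2,5)$, the algebra $\cA_0$ has dimension 2. Its characters are obtained by setting $q=\mP=1$, $\mH=\varphi_\pm$, and $\mE=\pm5\sqrt5\,\varphi_\pm$, see \cite[\S4.4]{BP}. Formula \eqref{GM} follows from Theorem~\ref{main} and the identity $\coeff(\mE\star\alpha,\mP)=5\tr_{\cA_0}(\alpha)$.
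\end{example}

\section{Complete intersections in projective space}

\subsection{Proof of Theorem~\ref{proj}}

Let $Y=\bP^{r+L}$ and $0\leq i\leq r$. For each $K\geq1$, exactly one reduced word $\bk$ satisfies $|\bk|=K$ and $A_\bk(\mH^i)\neq0$. For this word, $A_\bk(\mH^i)=1$ and $e_j=i-\rho j$. Taking $i=r$ in Theorem~\ref{giambelli}, we obtain
\begin{equation}\label{point}
 \mm^1\,\mP_X=x^{\star r}-\sum_{j=1}^\ell\delta_j\,Q^j\,x^{\star(r-\rho j)}\,.
\end{equation}
In $\cA=\Q[\mH^{\pm1}]$, we have $Q=\mH^{\star\rho}$ and $\mE=\rho_Y\mP$. Hence
\[
 \widetilde\mP=\Lambda\,\mP\,,\qquad p=-\mm^{-1}\delta_{r/\rho}\,,\qquad\chi_0=\chi(X)-\rho\,.
\]
The formulas for $g\geq1$ now follow from Theorem~\ref{full}.

By Theorem~\ref{full}(a), the number $\mm^{n-1-d\mm}\,\vTev^X_{0,d,n}$ is the sum of the coefficients of $1,u,\dots,u^d$ in $(1-\sum_j\delta_ju^j)^n$. The sum of all coefficients is $\Lambda^n$. A term of degree greater than $d$ cannot use the summand 1 of any factor, because $(n-1)\ell\leq d$. This proves the formula for $g=0$.

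The coefficients of $1,v,\dots,v^s$ in $G$ are positive, and the first and last are equal to $\mm!/\mm^\mm$. For $e_j=i-\rho j$, we have $e_1\leq s-1$. The term $y_1=\dots=y_j=1$ of \eqref{paths} therefore shows that
\begin{equation}\label{pos}
 F_j'(0)>0\qquad\text{if }\ j\geq1\ \text{ and }\ i+1-\rho j\geq0\,.
\end{equation}
For $i=r$, this gives $\Lambda>0$. It also gives $\delta_j>0$ for $1\leq j\leq\ell$, since $e_j\geq0$ implies that a positive term is discarded in \eqref{F}. Finally, $r-\rho=s-1$, so $F_1=(\mm!/\mm^\mm)\,v$. Thus $\Lambda\leq\lambda_1=\mm!/\mm^\mm$, with equality exactly when $\ell=1$. \qed

\begin{example}
If $2\rho\leq r<3\rho$, then \eqref{paths} gives
\[
 \Lambda=\frac{\mm!}{\mm^\mm}\sum_{j=0}^s\coeff(G,v^j)\,2^{-\max(0,\,r-2\rho+1-j)}\,.
\]
For $\mm=(2,2,2)$ and $r=4$, we have $\Lambda=15/128$, $\delta_2=1/128$, and $\chi(X)=48$. We recover the value $\vTev^X_{1,2,1}=-64$ of \cite{BP}.
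\end{example}

\begin{example}
For the quartic threefold, $\Lambda=w(2,1,0)=8667/2^{17}$. For $g\geq2$ and $d=3(n+g-1)$, we obtain
\[
 \vTev^X_{g,d,n}=2^{22(g-1)}\cdot\big(2^5\cdot3^4\cdot107\big)^n\,.
\]
\end{example}

\subsection{Proof of Theorem~\ref{signs}}

\begin{lemma}\label{euler}
We have $(-1)^r(\chi(X)-\rho)>0$.
\end{lemma}
\begin{proof}
If $r$ is even, then $\chi(X)\geq r+1>\rho$. If $r$ is odd, the formula for $c_r(T_X)$ shows that $-\mm^{-1}\chi(X)$ is the coefficient of $t^r$ in
\[
 \frac1{(1-t^2)^2}\cdot\frac{(1-t)^2}{\prod_i(1-(m_i-1)t)}\,.
\]
The series $\frac{1-t}{1-at}$ has non-negative coefficients for $a\geq1$, and so does $\frac{(1-t)^2}{1-at}$ for $a\geq2$. Since $L\geq2$ or $m_1\geq3$, we conclude that $\chi(X)\leq0$.
\end{proof}

\begin{lemma}\label{two}
Let $d_0=\lceil r/\rho\rceil$ and $\Omega=\sum_{j_1+j_2>d_0}\delta_{j_1}\delta_{j_2}$. Then $\Omega\leq\Lambda^2$, with equality if and only if $\rho$ divides $r$.
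\end{lemma}
\begin{proof}
Let $k=\rho d_0-r$. By \eqref{point} and Proposition~\ref{restricted}(b),
\[
 (\Lambda^2-\Omega)\,Q^{d_0}=\mm^1\int_X\mP_X\star\mP_X\star x^{\star k}\,.
\]
The right side is the component of $x^{\star k}\star\mH^r$ along $1\in H^0(X)$. It vanishes if $k=0$.

For $0\leq i\leq r$, we have $\mS(\mH^i)=\sum_jQ^j\phi_j(\mH)$ by \eqref{birkhoff}, with $e_j=i-\rho j$. The terms of degree $i+1$ in \eqref{QDE} then give
\[
 x\star\mH^i=\mH^{i+1}+\sum_{1\leq j\leq(i+1)/\rho}j\,F_j'(0)\,Q^j\,\mH^{i+1-\rho j}\,.
\]
(For hypersurfaces, these coefficients were computed in \cite{Jin}. We need only their signs.) By \eqref{pos}, all coefficients are positive. In particular, $x\star\mH^i$ contains $\mH^{(i+1)\bmod\rho}$. If $k\geq1$, it follows that $x^{\star k}\star\mH^r$ contains $\mH^{(r+k)\bmod\rho}=1$ with positive coefficient.
\end{proof}

We now prove part (a). For $g\geq2$, both conditions hold. For $g=1$, Lemma~\ref{euler} shows that $D_{1,n}=0$ if and only if $n\geq1$ and $\rho$ does not divide $r$, which is the stated inequality. For $g=0$, we have $D_{0,n}=0$ if and only if $n\ell\leq d$, that is, $n(r-\ell\rho)\geq r$. The two sides are congruent modulo $\rho$, so this is equivalent to $n(r-\ell\rho)>r-\rho=s-1$.

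Part (b) is clear when $D_{g,n}\leq0$. Let $g=1$ and $D_{1,n}>0$. By Lemma~\ref{euler}, this means that $\rho$ divides $r$ and $n+r$ is odd. Since $\rho<r$, we have $\ell\geq2$ and $e_\ell=0$, so
\[
 \delta_\ell=G(0)\,F_{\ell-1}(1/2)\leq\frac{\mm!}{2\mm^\mm}\,F_{\ell-1}(1)=\frac{\mm!}{2\mm^\mm}\,(\Lambda+\delta_\ell)\,,
\]
with equality for $\ell=2$. Thus $\Lambda/\delta_\ell\geq2\mm^\mm/\mm!-1$, with equality for $r=2\rho$. The claims for $g=1$ follow.

It remains to treat $g=0$ and even $n\geq4$. Suppose that $j_1+\dots+j_n\geq d+1$, where each $j_a\leq r/\rho$. Then any two of the $j_a$ have sum at least $r/\rho+1>d_0$. Grouping the indices in pairs, we obtain
\[
 D_{0,n}\leq\Omega^{n/2}\leq\Lambda^n\,.
\]
If $\rho$ does not divide $r$, the second inequality is strict by Lemma~\ref{two}. Otherwise the first is strict. Indeed, the sequence $(1,\ell,1,\ell,\dots,1,\ell)$ contributes to $\Omega^{n/2}$, but its sum is at most $(n-1)\ell=d$. \qed

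\section{A virtual Tevelev degree that is not an integer}

\subsection{The moduli space}

Let $X=X_b$, of dimension $3b-6$. Let $\xi=c_1(\cO_X(1))$, which is nef, and let $\omega$ be the point class of $\bP^1$. Since $c_1(T_X)=(3b-6)\xi+(2-b)\omega$, the class $\beta$ satisfies \eqref{dim} for $(g,n)=(0,3)$. The trivial summand defines a divisor
\[
 Z=\bP^1\times\bP^{3b-8}\subset X
\]
of class $\xi-b\omega$, with normal bundle $\cN=\cO(-b,1)$.

Choose points $x_1,x_2,x_3\in X\smallsetminus Z$ over distinct points $a_1,a_2,a_3\in\bP^1$. Consider the fibers of the evaluation maps,
\[
 \mathcal F=\ev^{-1}(x_1,x_2,x_3)\subset\Mb_{0,3}(X,\beta)\,,\qquad
 M=\ev^{-1}(a_1,a_2,a_3)\subset\Mb_{0,3}(\bP^1,3)\,.
\]
The virtual Tevelev degree is the degree of $[\mathcal F]^\vir$. By homogeneity, $M$ is nonsingular of dimension 4.

For $(f:C_0\to\bP^1,p_1,p_2,p_3)\in M$, we have
\begin{equation}\label{H0}
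 H^0\big(C_0,\,f^*\cO(-b)(p_1+p_2+p_3)\big)=0\,.
\end{equation}
Indeed, a section vanishes on every non-contracted component because $b\geq4$. A connected contracted subcurve contains at most one marked point. By stability, the section vanishes on the unmarked contracted components, and at two or more points of each marked one, where the line bundle has degree 1. It follows that
\[
 W=R^1\pi_*\big(f^*\cO(-b)(p_1+p_2+p_3)\big)
\]
is a vector bundle of rank $3b-4$ on $M$, where $\pi$ is the universal curve.

\begin{prop}\label{obstruction}
We have $\vTev^X_{0,\beta,3}=\int_Mc_4(W)$.
\end{prop}
\begin{proof}
Let $u:C\to X$ be a point of $\mathcal F$. A component not mapped into $Z$ has non-negative intersection with $\xi-b\omega$ and has $\xi$-degree at most $3<b$, so it maps to a fiber of $X\to\bP^1$. Each $x_i$ lies on the image of a non-contracted component $C_i$ of this kind. These three components exhaust the $\xi$-degree. Hence each $C_i$ is a line, and it meets $Z$ transversally in one point. By stability, the marked point lies on $C_i$, and all other components map into $Z$. They form a connected curve $C_0$ of $\xi$-degree 0, which maps to $\bP^1\times\{y\}$ for some $y$. Let $p_i=C_0\cap C_i$. We conclude that attaching the lines from $x_i$ to $(a_i,y)$ defines a surjective closed embedding
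\[
 M\times\bP^{3b-8}\to\mathcal F\,.
\]

We claim that this is an isomorphism. Consider a first-order deformation of $u$ in $\mathcal F$, with parameter $\varepsilon$. On $C_0\smallsetminus\{p_1,p_2,p_3\}$, the equation of $Z$ pulls back to $\varepsilon\eta$, where $\eta$ is a section of $u^*\cN$. Near $p_i$, the deformed curve is $t_0t_1=c_i\varepsilon$ with $C_0=\{t_1=0\}$, and the equation of $Z$ is a unit times $t_1$ modulo $\varepsilon$. Thus $\eta$ has at most a simple pole at $p_i$, and it has a pole exactly when $c_i\neq0$. By \eqref{H0}, we have $\eta=0$. The nodes $p_i$ are therefore not smoothed, and $C_0$ remains in $Z$. The lines remain in their fibers and are determined by $y$. So the embedding is bijective on tangent spaces. Since its source is nonsingular, the claim follows.

The virtual class of $\mathcal F$ is now the top Chern class of its obstruction bundle, whose $K$-theory class we compute by separating the nodes $p_i$. The cohomology of $u^*T_X|_{C_i}$, twisted down by the two special points of $C_i$, consists of trivial bundles. So do the infinitesimal automorphisms of $C_i$. Smoothing the node $p_i$ contributes
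\[
 T_{p_i}C_0\otimes T_{p_i}C_i=\big(u^*\cN|_{C_0}(p_i)\big)\big|_{p_i}\,.
\]
Up to trivial bundles, the virtual tangent bundle is therefore
\[
 T_{M\times\bP^{3b-8}}+R\pi_*\big(u^*\cN|_{C_0}(p_1+p_2+p_3)\big)=T_{\mathcal F}-W\boxtimes\cO(1)\,.
\]
Integrating $c_{3b-4}(W\boxtimes\cO(1))$ over $\bP^{3b-8}$ leaves $c_4(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{nonint}}

On $\Mb_{0,0}(\bP^1,3)$, consider the rank 2 bundle $U=R^1\pi_*f^*\cO(-1)$, with Chern classes $c_1$ and $c_2$, and the classes
\[
 \kappa_a=\pi_*(f^*\omega\cdot\psi^a)\,,\qquad\kappa_0=3\,.
\]
In the $K$-theory of $\bP^1$, we have $\cO(-b)=b\,\cO(-1)-(b-1)\,\cO$. Hence
\[
 c(W)=\frac{c(U)^b}{(1-\psi_1)(1-\psi_2)(1-\psi_3)}\,.
\]
The marked points never collide on $M$, so $M$ is the fiber product over $\Mb_{0,0}(\bP^1,3)$ of the three divisors $f^{-1}(a_i)$ in the universal curve. Proposition~\ref{obstruction} gives
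\begin{equation}\label{kappa}
 \vTev^X_{0,\beta,3}=\sum_{j=0}^4\binom bj\int_{\Mb_{0,0}(\bP^1,3)}(c_1+c_2)^j\,(3+\kappa_1+\kappa_2+\kappa_3+\kappa_4)^3\,.
\end{equation}

The integrals of monomials in the $\kappa_a$ are the stationary descendant invariants of $\bP^1$ of genus 0 and degree 3. By \cite{OP,NS}, they are
\[
 \int\kappa_4=\frac1{36}\,,\quad\int\kappa_1\kappa_3=\frac16\,,\quad\int\kappa_2^2=\frac13\,,\quad\int\kappa_1^2\kappa_2=1\,,\quad\int\kappa_1^4=4\,.
\]
The Aspinwall--Morrison formula \cite{Man} gives $\int c_2^2=1/27$. The mirror theorem for $\cO_{\bP^1}(-1)$ \cite{Ele} gives $\int c_{d-1}(U)\,\kappa_{d-1}=(-1)^{d-1}/(d\cdot d!)$ in degree $d$, so $\int c_2\kappa_2=1/18$.

By Grothendieck--Riemann--Roch, $1+\ch(U)=\pi_*(f^*\omega\cdot\mathrm{td}(T_\pi))$. Hence $c_1=-\kappa_1/2$. The degree 3 part of the Todd class vanishes, since $c_2(T_\pi)$ is supported on the nodes, where $\psi$ is torsion. Thus $\ch_3(U)=0$, which means $c_1^3=3c_1c_2$. We deduce that $\int c_2\kappa_1^2=1/3$.

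With these values, the integrals in \eqref{kappa} for $j=0,1,2,3,4$ are
\[
 \tfrac34+3+3+3\,,\qquad-\tfrac{53}4+\tfrac92\,,\qquad\tfrac{63}4-9+1\,,\qquad-\tfrac{27}2+\tfrac{27}4\,,\qquad\tfrac{27}4\,.
\]
Therefore
\[
 \vTev^X_{0,\beta,3}=\frac14\left(39-35\,b+31\binom b2-27\binom b3+27\binom b4\right),
\]
which is the polynomial of Theorem~\ref{nonint}. \qed

\medskip
By the product rule of \cite[\S2.2]{BP}, the variety $(X_5)^N$ has a virtual Tevelev degree equal to $(39/4)^N$, so the denominators of virtual Tevelev degrees are unbounded. We do not know the smallest dimension in which a non-integer value occurs.

\begin{thebibliography}{BLLRST}

\bibitem[BLLRST]{BLLRST} R.~Beheshti, B.~Lehmann, C.~Lian, E.~Riedl, J.~Starr, and S.~Tanimoto. On the asymptotic enumerativity property for Fano manifolds. arXiv:2310.15252.

\bibitem[BP]{BP} A.~S. Buch and R.~Pandharipande. Tevelev degrees in Gromov-Witten theory. arXiv:2112.14824.

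\bibitem[Cel]{Cela} A.~Cela. Quantum Euler class and virtual Tevelev degrees of Fano complete intersections. arXiv:2204.01151.

\bibitem[CD]{CD} A.~Cela and A.~Doan. Pseudo-holomorphic curves with a fixed complex structure in positive symplectic manifolds. arXiv:2505.13120.

\bibitem[Coa]{Coa} T.~Coates. The quantum Lefschetz principle for vector bundles as a map between Givental cones. arXiv:1405.2893.

\bibitem[CG]{CG} T.~Coates and A.~Givental. Quantum Riemann-Roch, Lefschetz and Serre. \emph{Ann. of Math.}, 165:15--53, 2007.

\bibitem[Del]{Del} P.~Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem[Ele]{Ele} A.~Elezi. Mirror symmetry for concavex vector bundles on projective spaces. arXiv:math/0004157.

\bibitem[Ful]{Ful} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[FW]{FW} W.~Fulton and C.~Woodward. On the quantum product of Schubert classes. \emph{J. Algebraic Geom.}, 13:641--661, 2004.

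\bibitem[Iri]{Iri} H.~Iritani. Quantum ring and quantum Lefschetz. Note available from the author's web page.

\bibitem[Jin]{Jin} M.~Jinzenji. Geometrical proof of generalized mirror transformation of projective hypersurfaces. arXiv:1712.09819.

\bibitem[Ke]{Ke} H.-Z. Ke. On Conjecture $\mathcal O$ for projective complete intersections. arXiv:1809.10869.

\bibitem[Kim]{Kim} B.~Kim. Quantum hyperplane section theorem for homogeneous spaces. \emph{Acta Math.}, 183:71--99, 1999.

\bibitem[Man]{Man} Yu.~I. Manin. Generating functions in algebraic geometry and sums over trees. In \emph{The moduli space of curves}, Progr. Math. 129, pages 401--417. Birkh\"auser, 1995.

\bibitem[MS]{MS} A.~Marian and S.~Sinha. A short way of counting maps to hypersurfaces in Grassmannians. arXiv:2506.10593.

\bibitem[NS]{NS} P.~Norbury and N.~Scott. Gromov-Witten invariants of $\bP^1$ and Eynard-Orantin invariants. arXiv:1106.1337.

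\bibitem[OP]{OP} A.~Okounkov and R.~Pandharipande. Gromov-Witten theory, Hurwitz theory, and completed cycles. \emph{Ann. of Math.}, 163:517--560, 2006.

\bibitem[PZ]{PZ} A.~Popa and A.~Zinger. Mirror symmetry for closed, open, and unoriented Gromov-Witten invariants. arXiv:1010.1946.

\end{thebibliography}

\end{document}
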